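# A Complete Calculus for the Quantum Harmonic Oscillator with Dirac Combs

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper proves completeness theorems for a non-Gaussian, infinite dimensional fragment of categorical quantum mechanics. The fragment is interpreted in Schwartz spaces. It contains position and momentum, Gaussian operations, Fock states, and the Dirac combs of Gottesman, Kitaev and Preskill, and it is closed under linear combinations.

For arbitrary real parameters, every diagram has a normal form built from theta functions. It follows that Gaussian integration, the commutation relations and three comb rules prove every true equation, once closed diagrams are evaluated. For rational parameters no evaluation is needed. One further equation, due to Jacobi, and a positivity rule for the dagger make the calculus complete, and equality of diagrams is then decidable. The proof uses Nesterenko's theorem that $\sum_n e^{-\pi n^2}$ is transcendental over $\mathbb Q(\pi,e^\pi)$. Conversely, completeness implies this transcendence statement.

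## 1 Introduction

Categorical quantum mechanics (CQM) [1] replaces calculation in Hilbert space by the rewriting of diagrams. In finite dimensions, completeness theorems guarantee that nothing is lost [20, 21]. The canonical commutation relations have no finite dimensional model, so these theorems do not reach the harmonic oscillator. The aim of this paper is to prove one that does.

### 1.1 From dagger linear logic to the oscillator

Srinivasan's thesis [23], building on [9], develops a non-compact setting for CQM. There the dagger need not fix objects, and it can be obtained by composing duality with conjugation. The thesis closes by asking whether the harmonic oscillator has a complete categorical description, and how the oscillator is related to complementary observables.

We take the first question in its proof-theoretic sense: we look for rules which derive all true equations. Schwartz space is a natural place to do so. Its dagger is a different object, the space of tempered distributions, and keeping the two apart excludes divergent expressions such as $\delta(0)$.

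The second question suggests the generators. The Dirac comb $f\mapsto\sum_{n\in\mathbb Z}f(n)$ is a joint eigenvector of position and momentum modulo $1$. Through it, the clock and shift observables of every finite dimension arise from the oscillator [11]. Combs and Gaussian operations together support universal quantum computation [3].

### 1.2 Towards completeness in infinite dimensions

Booth, Carette and Comfort [7] gave a complete presentation of the Gaussian fragment in terms of Lagrangian relations. Shaikh, Yeh and Gogioso [22] transferred that result to a continuous-variable ZX calculus; see also [18]. Their language can draw combs and Fock states, but their completeness theorem is for the Gaussian fragment. Heurtel [12] proved completeness for linear optics with finitely many photons. Bauer and Lloyd [4] described stabiliser and Gaussian theories in a common formalism. We know of no completeness theorem for a fragment containing both the vacuum and the comb.

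The difficulty is that a comb applied to a Gaussian is a theta function [14], and theta functions satisfy many identities. For example, a complete calculus has to prove Ramanujan's evaluation
$$\sum_n e^{-5\pi n^2}=(5\sqrt5-10)^{-1/2}\sum_n e^{-\pi n^2}.$$

Several ideas below have earlier sources. The relation between combs and abelian varieties is developed in [10, 15]. Our independence argument follows the differential-algebraic method of [2, 8]. That Riemann's relations control theta constants is due to Mumford [16], and the algebraicity of their ratios at $\tau=i$ is classical complex multiplication. What is new is that these facts, and all other true equations, can be derived from a fixed list of rules. For closed diagrams this is an analogue of the period conjecture of Kontsevich and Zagier [13].

### 1.3 Outline

Section 2 defines a real and a rational version of the calculus. Both allow sums of diagrams, and both take Gaussian integration as a single rule.

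**Normal forms.** Section 3 reduces every diagram to a combination of linearly independent normal forms, with closed diagrams as coefficients. Completeness of the real calculus follows (Theorem 3.7).

**Scalars.** Section 4 shows that, in the rational calculus, every closed diagram becomes a rational function of a single one when non-vanishing scalars are inverted.

**Positivity.** Section 5 shows that it is enough to invert scalars which are visibly positive.

**Completeness and decidability.** Section 6 proves the main result: the rational calculus is complete and decidable (Theorem 6.1). It also shows that Jacobi's equation, the positivity rule and the transcendence input are each necessary.

### 1.4 Notation

We write $e(t)=\exp(2\pi it)$ and $\mathcal S_n$ for the Schwartz space of $\mathbb R^n$. The product $u\cdot z$ is bilinear. Composition is in operator order, so $gf$ applies $f$ first. Finally,
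$$\theta=\sum_{n\in\mathbb Z}e^{-\pi n^2}=\frac{\Gamma(1/4)}{\sqrt2\,\pi^{3/4}}.$$

## 2 The oscillator calculus

### 2.1 Generators

Let $\mathbb F$ be the algebraic closure of $\mathbb Q(\pi,e^\pi)$ in $\mathbb C$. The calculus has a field $\mathbb P$ of parameters and a field $\Bbbk$ of coefficients. In the **real** case $(\mathbb P,\Bbbk)=(\mathbb R,\mathbb C)$, and in the **rational** case $(\mathbb P,\Bbbk)=(\mathbb Q,\mathbb F)$. Put $K=\mathbb P(i)$, and note that $e(K)\subset\Bbbk$.

**Definition 2.1.** A **diagram** $D:n\to m$ is a finite $\Bbbk$-linear combination of symmetric monoidal string diagrams on the following generators, where $r,s\in\mathbb P$ and $r\neq0$.

| Generator | Type | Interpretation |
|---|---|---|
| translation $T_s$ | $1\to1$ | $f\mapsto f(x+s)$ |
| squeezing $M_r$ | $1\to1$ | $f\mapsto f(rx)$ |
| phase $Q_s$ | $1\to1$ | $f\mapsto e(sx^2)f(x)$ |
| Fourier transform $\mathcal F$ | $1\to1$ | $f\mapsto\int f(t)e(-tx)\,dt$ |
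| controlled addition $C$ | $2\to2$ | $f\mapsto f(x_1,x_1+x_2)$ |
| vacuum $v$ | $0\to1$ | $e^{-\pi x^2}$ |
| Dirac delta $\delta$ | $1\to0$ | $f\mapsto f(0)$ |
| position $X$ | $1\to1$ | $f\mapsto xf(x)$ |
| Dirac comb $\text{Ш}$ | $1\to0$ | $f\mapsto\sum_{n\in\mathbb Z}f(n)$ |

Every diagram denotes a continuous linear map $[\![D]\!]:\mathcal S_n\to\mathcal S_m$. The first five generators are the **gates**. A **circuit** is a string diagram of gates; it is **rational** if its parameters are. A **Gaussian diagram** is a non-zero multiple of a string diagram containing neither $X$ nor $\text{Ш}$.

For $z\in\mathbb C^n$ put $v_z(x)=e(\tfrac i2x\cdot x+x\cdot z)$. The **symbol** of $D$ is the function
$$\sigma_D(y',y'')=([\![D]\!]v_{y''})(y').$$
It determines $[\![D]\!]$, since the $v_z$ span a dense subspace of $\mathcal S_n$. The symbol of a Gaussian diagram is $\kappa\,e(q)$, where $\kappa\in\Bbbk^\times$ and $q$ is a polynomial over $K$ of degree at most two with $q(0)=0$. The quadratic part of $q$ in $y'$ has positive definite imaginary part. Indeed, each Gaussian generator preserves this form, and the new symbol is found by substitution or by completing the square.

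### 2.2 Dagger, duals, and conjugation

The **conjugate** $\overline D$ is obtained by conjugating coefficients and replacing $Q_s$ by $Q_{-s}$ and $\mathcal F$ by $\mathcal F^3$. The **pairing** $\epsilon=(\delta\mathcal F\otimes\delta)C$ denotes $f\mapsto\int f(x,x)\,dx$. Let $\epsilon_n:2n\to0$ pair wire $j$ with wire $n+j$. The **dagger** of a state $f:0\to n$ is
$$f^\dagger=\epsilon_n(\overline f\otimes1_n).$$
Thus $f^\dagger g$ denotes the $L^2$ inner product.

The dagger of a general map acts between spaces of distributions. In particular, position eigenstates and ideal comb states are the daggers of effects. Equations between such daggers, and between maps $\mathcal S_n\to\mathcal S_m'$ obtained by transposing effects, are equivalent to equations between diagrams.

### 2.3 Rules

Put $Z_s=\mathcal F^3T_{-s}\mathcal F$, which denotes multiplication by $e(sx)$. Define **momentum** $P=\mathcal F^3X\mathcal F$ and the **annihilator** $A=P-iX$. Then $[\![A]\!]v_z=zv_z$. The **basic rules** are the following.

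**[G]** Gaussian diagrams with the same symbol are equal.

**[H.1]** $PX-XP=(2\pi i)^{-1}1$.

**[H.2]** The gates act on position and momentum by
$$\begin{aligned}
&T_sX=(X+s)T_s, && T_sP=PT_s, && M_rX=rXM_r, && M_rP=r^{-1}PM_r,\\
&Q_sX=XQ_s, && Q_sP=(P-2sX)Q_s, && \mathcal FX=-P\mathcal F,\\
&CX_1=X_1C, && CX_2=(X_1+X_2)C, && CP_1=(P_1-P_2)C, && CP_2=P_2C.
\end{aligned}$$

**[H.3]** $Av=0$ and $\delta X=0$.

**[C.1]** $\text{Ш}T_1=\text{Ш}Q_1=\text{Ш}\mathcal F=\text{Ш}$.

**[C.2]** $(\text{Ш}\otimes\text{Ш})C=\text{Ш}\otimes\text{Ш}$.

**[C.3]** $\text{Ш}=\sum_{j=0}^{d-1}\text{Ш}M_dT_j$ for every integer $d\geq1$.

**Definition 2.2.** The **real calculus** consists of the basic rules and

**[E]** $\text{Ш}^{\otimes k}X^\alpha\psi=\sum_{u\in\mathbb Z^k}u^\alpha[\![\psi]\!](u)$, for every Gaussian state $\psi:0\to k$ and multi-index $\alpha$.

**Definition 2.3.** Write $\vartheta$ for the closed diagram $\text{Ш}v$. The **rational calculus** consists of the basic rules and

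**[J]** $\text{Ш}Z_{1/2}T_{1/2}Xv=2^{-3/2}\vartheta^3$.

**[P]** If $(\vartheta^{2N}+f^\dagger f)D=0$ for some state $f$ and some $N\geq0$, then $D=0$.

All the rules are sound. The last equation of **[C.1]** is Poisson summation. Rule **[J]** is Jacobi's derivative formula [17, §I.13] at $\tau=i$. No side condition in the rational calculus refers to the value of an infinite sum.

### 2.4 Examples

Real circuits give all Gaussian unitaries up to scalars, including the time evolution of the oscillator. The oscillator Hamiltonian is a multiple of $X^2+P^2$, and the Fock states are multiples of $(P+iX)^nv$. Their daggers are the photon-counting effects. Hence every finite matrix over $\Bbbk$ is represented on Fock states.

Cat states are sums of displaced vacua, and the $\delta T_s$ are homodyne effects. Applying $\text{Ш}$ to one wire of a two-wire Gaussian state gives finite-energy comb states such as
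$$(\text{Ш}\otimes1)C^{-1}(v\otimes v),\qquad\text{which denotes}\qquad\sum_ne^{-\pi n^2-\pi(x-n)^2}.\tag{2.1}$$

## 3 Normal forms

This section uses only the basic rules and applies to both choices of parameters. An equation between diagrams means a derivable equation. By **[G]**, circuits are invertible.

### 3.1 Comb-free diagrams

**Lemma 3.1.**

(i) Every comb-free diagram is a linear combination of diagrams $X^\alpha GA^\beta$ with $G$ Gaussian. For fixed $G$, the span of these is closed under composing on either side with position and momentum.

(ii) Comb-free diagrams with the same interpretation are equal.

*Proof.* In a comb-free string diagram, move the vacua to the start and the deltas to the end. Using **[H.2]**, move each $X$ past the gates. The result has the form
$$D_w=(\delta^{\otimes j}\otimes1_m)\,w\,U\,(1_n\otimes v^{\otimes l}),\qquad n+l=j+m,$$
where $U$ is a circuit and $w$ lies in the Weyl algebra $W$ on $j+m$ wires. Put $G=D_1$.

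By **[H.3]**, $D_w=0$ if $w\in X_aW$ with $a\leq j$. The same holds if $w\in WA'_b$, where $A'_b=UA_bU^{-1}$ and $b$ is a vacuum wire. These $j+l$ affine forms have independent linear parts. Indeed, a combination of the $X_a$ commutes with its adjoint, whereas a non-zero combination of the $A_b'$ does not. Complete them to a basis by $m+n$ further linear forms.

Ordered monomials in this basis span $W$ compatibly with degree. Order them with the $X_a$ first and the $A'_b$ last. It follows that the $D_w$ with $\deg w\leq r$ span a space of dimension at most $\binom{m+n+r}{r}$. This space contains the $\binom{m+n+r}{r}$ diagrams $X^\alpha GA^\beta$ with $|\alpha|+|\beta|\leq r$. Their symbols $y'^\alpha y''^\beta\sigma_G$ are independent, so they form a basis. This proves (i).

For (ii), use **[G]** to collect Gaussian diagrams with proportional symbols. The functions $e(q)$, for distinct polynomials $q$ with $q(0)=0$, are independent over the polynomial ring. ∎

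### 3.2 Combs

A **comb** on $k$ wires is a function $c:\mathbb Q^k\to\Bbbk$ which, for some integer $L>0$, is $L\mathbb Z^k$-periodic and supported on finitely many cosets of $L\mathbb Z^k$. Put
$$\text{Ш}_{s,L}=\text{Ш}M_LT_s,\qquad\langle c|=\sum_{s\in\mathbb Q^k/L\mathbb Z^k}c(s)\,\text{Ш}_{s_1,L}\otimes\dots\otimes\text{Ш}_{s_k,L}.$$
By **[C.1]** and **[C.3]**, this is independent of the representatives and of $L$. It is linear in $c$, respects tensor products, and denotes $f\mapsto\sum_uc(u)f(u)$. The comb $c$ is determined by this interpretation.

**Lemma 3.2.** If $U$ is a rational circuit, then $\langle c|U=\langle c'|$ for a unique comb $c'$.

*Proof.* It suffices to treat one gate, with $L$ as divisible as we please. By **[C.1]**, $\text{Ш}$ absorbs $Z_1$ and $M_{-1}=\mathcal F^2$. By **[G]**,
$$\text{Ш}_{s,L}T_t=\text{Ш}_{s+t,L},\qquad\text{Ш}_{s,L}M_r=\text{Ш}_{rs,rL},$$
$$\text{Ш}_{s,L}Z_t=e(ts)\,\text{Ш}Z_{tL}M_LT_s,\qquad\text{Ш}_{s,L}Q_t=e(ts^2)\,\text{Ш}Z_{2tsL}Q_{tL^2}M_LT_s.$$
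These are combs once $rL$, $tL$, $2tsL$ and $tL^2$ are integers. Next, **[G]** and **[C.1]** give $\text{Ш}_{s,L}\mathcal F=L^{-1}\text{Ш}M_{1/L}Z_{-s}$, which is a comb by the previous cases. Finally, **[G]** and **[C.2]** give $(\text{Ш}_{s,L}\otimes\text{Ш}_{t,L})C=\text{Ш}_{s,L}\otimes\text{Ш}_{s+t,L}$. ∎

### 3.3 Reduction

Fix $n$ and $m$, and put $N=m+n$. Moving all combs to the end and applying Lemma 3.1, every diagram $n\to m$ becomes a combination of diagrams
$$(\langle c|\otimes1_m)X^\alpha GA^\beta,\tag{3.1}$$
with $G:n\to k+m$ Gaussian. Up to a constant, the symbol of $G$ is
$$g(u,y)=e\big(\tfrac12u\cdot\tau u+u\cdot(By+b)+q(y)\big),\qquad q(0)=0.$$
Here $u$ lists the $k$ comb variables, $y\in\mathbb C^N$ lists the others, and $\tau$ is symmetric with $Y=\operatorname{Im}\tau>0$.

Let $V_\tau$ be $\mathbb C^k$ with the Hermitian form $H(z,z')=z\cdot Y^{-1}\overline{z'}$ and the rational structure $\Lambda_\tau=\mathbb Q^k+\tau\mathbb Q^k$. A complex subspace is **rational** if it is the real span of its points in $\Lambda_\tau$. An **isomorphism** $V_\tau\to V_{\tau'}$ is a complex linear isometry taking $\Lambda_\tau$ onto $\Lambda_{\tau'}$.

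**Lemma 3.3.** For each isomorphism $\phi:V_\tau\to V_{\tau'}$, some rational circuit on the comb wires changes $(\tau,B,b)$ into $(\tau',\phi B,\phi b)$. Rational circuits can also add any element of $\Lambda_\tau$ to $b$, leaving $\tau$ and $B$ fixed.

*Proof.* The real linear bijection $\iota_\tau(x,p)=p-\tau x$ takes $\mathbb Q^{2k}$ onto $\Lambda_\tau$. It pulls $\operatorname{Im}H$ back to $p\cdot x'-x\cdot p'$. Hence $\gamma=\iota_{\tau'}^{-1}\phi\,\iota_\tau$ lies in $\mathrm{Sp}_{2k}(\mathbb Q)$. This group is generated by $\mathrm{GL}_k(\mathbb Q)$, symmetric shears and the Fourier transform. So some rational circuit satisfies $U^{-1}(X,P)U=\gamma(X,P)$.

Up to a constant, $e(\frac12u\cdot\tau u+u\cdot z)$ is the only solution of $\iota_\tau(X,P)f=zf$. For this solution, $\iota_{\tau'}(X,P)Uf=\phi(z)Uf$, which proves the first claim. The gates $T_s$ and the circuits $Z_s$ give the second. ∎

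Call $(\tau,B)$ **reduced** if $B(\mathbb C^N)$ lies in no proper rational subspace. Call two such pairs isomorphic if an isomorphism of the spaces carries one $B$ to the other. Choose one pair from each isomorphism class of reduced pairs over $K$. For each chosen $\tau$, choose representatives of $K^k/\Lambda_\tau$.

A symbol $g$ is **normal** if its data $(\tau,B,b)$ are among those chosen. For each normal $g$ which is the symbol of a Gaussian diagram, fix such a diagram $G_g$. Fix also a basis of the $\mathbb Q$-valued combs on $k$ wires, for each $k$. A **normal form** is a diagram (3.1) with $G=G_g$ and with $c$ in this basis.

**Proposition 3.4.** Every diagram equals a finite sum $\sum_\nu s_\nu D_\nu$, where the $s_\nu$ are closed diagrams and the $D_\nu$ are distinct normal forms.

*Proof.* Consider (3.1), and let $V'$ be the smallest rational subspace containing $B(\mathbb C^N)$. Its orthogonal complement $V''$ is rational, because it is also the complement for the rational alternating form $\operatorname{Im}H$. Rational symplectic bases identify $V'$ and $V''$ with spaces $V_{\tau'}$ and $V_{\tau''}$ [5, §8.1].

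By Lemma 3.3 there is a rational circuit $U$ such that the symbol of $(U\otimes1)G$ is a multiple of $g''(u'')g'(u',y)$, with $g'$ normal. Each factor is the symbol of a Gaussian diagram, obtained by closing the remaining wires with $\delta$ and $v$. By **[G]**, $(U\otimes1)G=\psi\otimes G_{g'}$ for a Gaussian state $\psi$.

Insert $U^{-1}U$ in (3.1). By Lemma 3.2, $\langle c|U^{-1}$ is a sum of effects $\langle c''|\otimes\langle c'|$. By Lemma 3.1(i), the diagram is therefore a combination of products
$$\big(\langle c''|X^{\alpha''}\psi\big)\;(\langle c'|\otimes1)X^{\alpha'}G_{g'}A^{\beta'}.$$
Expanding $c'$ in the chosen basis completes the proof. ∎

### 3.4 Independence

Let $V$ be a finite dimensional complex vector space with a lattice $\Lambda$. Let $B:\mathbb C^N\to V$ be linear, with image in no proper rational complex subspace. Write $\partial_j$ for the derivative on $V$ along $Be_j$.

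A **factor** is a pair $(H,\chi)$, where $H$ is a Hermitian form with $\operatorname{Im}H(\Lambda,\Lambda)\subset2\mathbb Z$ and $\chi$ is a unitary character of $\Lambda$. We consider functions $\Phi(y,z,w)$ on $\mathbb C^N\times V\times V$ which are polynomials in $y$ and $\overline w$, with coefficients meromorphic in $z$. Such a function **has factor** $(H,\chi)$ if
$$\Phi(y,z+\lambda,w+\lambda)=\chi(\lambda)\exp\big(\pi H(z,\lambda)+\tfrac\pi2H(\lambda,\lambda)\big)\Phi(y,z,w)\qquad(\lambda\in\Lambda).$$
Its coefficients of top degree then have the same factor. So does $(\partial_j-\pi H(Be_j,w))\Phi$.

**Lemma 3.5.** Let $(H_a,\chi_a,q_a)$, for $1\leq a\leq r$, be distinct triples, each consisting of a factor and a polynomial of degree at most two with $q_a(0)=0$. Let $\Phi_a$ have entire coefficients and factor $(H_a,\chi_a)$. If
$$\sum_ae(q_a(y))\,\Phi_a(y,By,0)=0\quad\text{for all }y,$$
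then every $\Phi_a$ is zero.

*Proof.* We begin with two observations.

(a) An analytic subset of $V$ invariant under $\Lambda$ and $B(\mathbb C^N)$ is empty or all of $V$. Indeed, its stabiliser is a closed complex subgroup containing $\Lambda$. The identity component is therefore a rational complex subspace, and it contains $B(\mathbb C^N)$.

(b) Suppose $\varphi$ is meromorphic on $V$, with $\varphi(z+\lambda)=\chi(\lambda)\varphi(z)$ and with each $\partial_j\varphi$ a constant multiple of $\varphi$. Then $\varphi$ is constant. Indeed, its polar set is empty by (a), so it is entire and bounded.

Take a counterexample with $r$ minimal. Subject to this, make the leading monomial of $\Phi_1$ minimal in a graded monomial order. All $\Phi_a$ are then non-zero. Let $\omega(z)$ be the leading coefficient of $\Phi_1$. Applying (a) to $\{z:\omega(z+By)=0\text{ for all }y\}$ shows that $\omega(By)\not\equiv0$.

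Put $\Psi_a=\Phi_a/\omega$ and
$$\nabla_j\Psi_a=\Big(\frac{\partial}{\partial y_j}+\partial_j-\pi(H_a-H_1)(Be_j,w)+2\pi i\,\frac{\partial(q_a-q_1)}{\partial y_j}\Big)\Psi_a .$$
Divide the given relation by $e(q_1(y))\omega(By)$ and differentiate in $y_j$. This gives a relation of the same kind for the functions $\omega^2\nabla_j\Psi_a$, whose triples $(H_a+H_1,\chi_a\chi_1,q_a)$ are distinct. Since $\Psi_1$ is monic, $\nabla_j\Psi_1$ is zero or has a smaller leading monomial. By minimality, $\nabla_j\Psi_a=0$ for all $a$ and $j$.

Consider the terms of degree $\deg\Psi_a+1$ in this equation. They show that $(H_a-H_1)(Be_j,\cdot)=0$ and that $q_a-q_1$ is linear. The radical of $H_a-H_1$ is a rational complex subspace, so $H_a=H_1$. Now (b) applies to each top-degree coefficient of $\Psi_a$. These coefficients are therefore constant, which forces $\chi_a=\chi_1$ and $q_a=q_1$. Hence $r=1$.

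Suppose $\Psi_1$ has degree $d\geq1$, and let $\Psi^d$ and $\Psi^{d-1}$ be its homogeneous parts of degrees $d$ and $d-1$. The first is independent of $z$. The equation $\nabla_j\Psi_1=0$ and periodicity give
$$\partial_j\Psi^{d-1}=-\frac{\partial\Psi^d}{\partial y_j},\qquad\Psi^{d-1}(z+\lambda)-\Psi^{d-1}(z)=-\overline\lambda\cdot\frac{\partial\Psi^d}{\partial\overline w}.$$
By (b), the $z$-derivatives of the coefficients of $\Psi^{d-1}$ are constant. So the left side of the second equation is complex linear in $\lambda$, while the right side is conjugate linear. As $\Lambda$ spans $V$ over $\mathbb R$, both vanish. Thus $\Psi^{d-1}$ is independent of $z$, and $\Psi^d$ is independent of $\overline w$. By the first equation $\Psi^d$ is also independent of $y$, a contradiction.

Hence $\Phi_1=\omega$. The relation now says that $\omega(By)\equiv0$, which is again a contradiction. ∎

**Proposition 3.6.** The interpretations of the normal forms are linearly independent over $\mathbb C$.

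*Proof.* The symbol of a non-trivial combination of normal forms with a common $g$ is the entire function
$$f(y)=\sum_l\sum_uc_l(u)\,p_l(u,y)\,g(u,y),$$
where $\sum_lc_l\otimes p_l$ is a non-zero tensor of combs and polynomials. Write $b=\tau b'+b''$ with $b'$ and $b''$ real, and define
$$\Phi(y,z,w)=e^{\frac\pi2z\cdot Y^{-1}z}e(b'\cdot z)\sum_{l,u}c_l(u)\,p_l\Big(u+\tfrac1{2i}Y^{-1}(z-By-\overline w),\,y\Big)\,e\big(\tfrac12u\cdot\tau u+u\cdot(z+b)\big).$$
Then $f(y)=e(\tilde q(y))\Phi(y,By,0)$, where $\tilde q(y)=q(y)-b'\cdot By+\frac i4By\cdot Y^{-1}By$.

Let $\lambda=\tau t+t'$ with $t,t'\in L\mathbb Z^k$ and $L$ sufficiently divisible. Shifting the summation variable by $t$ shows that $\Phi$ has factor $(H,\chi_b)$ on this lattice, where $\chi_b(\lambda)=e(b'\cdot t'-b''\cdot t)$.

Moreover $\Phi\neq0$. Otherwise, put $\overline w=z-By$ and take Fourier coefficients in $z$. This gives $\sum_lc_l(u)p_l(u,y)=0$ for all $u$. Each coset $s+L\mathbb Z^k$ is Zariski dense, so $\sum_lc_l(s)p_l=0$ for all $s$, and the tensor vanishes.

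Now suppose $f_1+\dots+f_r=0$, where the $f_a$ are such functions for distinct normal symbols $g_a$. Let $B=(B_a):\mathbb C^N\to\bigoplus_aV_{\tau_a}$, and let $V$ be the smallest rational subspace containing its image. Let $\Lambda$ be the intersection of $V$ with the sum of the lattices above. Each projection $\pi_a:V\to V_{\tau_a}$ is surjective, since $(\tau_a,B_a)$ is reduced. So $\Phi_a$ pulls back to a non-zero function, with a factor $(H_a,\chi_a)$.

Lemma 3.5 gives a contradiction once the triples $(H_a,\chi_a,\tilde q_a)$ are shown to be distinct. Suppose that those for $a=1,2$ agree. The radical of $H_a$ is $\ker\pi_a$. Hence $\pi_2=\phi\pi_1$ for an isomorphism $\phi:V_{\tau_1}\to V_{\tau_2}$, and $\phi B_1=B_2$. By normality, $(\tau_1,B_1)=(\tau_2,B_2)$. The kernel of $\pi_1-\pi_2$ is then rational and contains $B(\mathbb C^N)$, so $\pi_1=\pi_2$. Equality of the characters gives $b_1-b_2\in\Lambda_{\tau_1}$, so $b_1=b_2$. Finally $\tilde q_1=\tilde q_2$ gives $q_1=q_2$. Thus $g_1=g_2$, contrary to assumption. ∎

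**Theorem 3.7.** The real calculus is complete: $[\![D]\!]=[\![D']\!]$ if and only if $D=D'$ is derivable.

*Proof.* Suppose $[\![D]\!]=[\![D']\!]$, and write $D-D'=\sum s_\nu D_\nu$ as in Proposition 3.4. By Proposition 3.6, every $[\![s_\nu]\!]$ is zero. By Lemma 3.1 and **[E]**, every closed diagram equals its value. ∎

## 4 Scalars of the rational calculus

From now on the parameters are rational, so $K=\mathbb Q(i)$. This section determines the closed diagrams without using **[E]**.

Let $R$ be the commutative $\mathbb F$-algebra of closed diagrams modulo the basic rules and **[J]**. Let $\mathrm{ev}:R\to\mathbb C$ be the interpretation, with kernel $\mathfrak p$, and let $\mathcal O=R_{\mathfrak p}$ be the localisation.

Nesterenko [19] proved that $\pi$, $e^\pi$ and $\Gamma(1/4)$ are algebraically independent over $\mathbb Q$. Hence $\theta=\mathrm{ev}(\vartheta)$ is transcendental over $\mathbb F$, and $\mathcal O$ contains the field $\mathbb F(\vartheta)$. Put $\mathbb L=\mathbb F(\vartheta^2)$. Our objective is to show that $\mathcal O=\mathbb F(\vartheta)$.

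### 4.1 Generators and rigidity

Every positive rational $a$ is a sum of four rational squares. Quaternion multiplication therefore gives a rational $4\times4$ matrix $S$ with $S^{T}S=aI$. Apply the circuit $f\mapsto f\circ S$ to $v^{\otimes4}$, and close three wires with $\delta$. This gives a Gaussian state $\psi_a$ denoting $e^{-\pi ax^2}$. By **[G]**,
$$\psi_a^{\otimes4}=Uv^{\otimes4}\quad\text{for a rational circuit }U.\tag{4.1}$$

Let $R_k\subset R$ be the span of the closed string diagrams with exactly $k$ occurrences of $\text{Ш}$.

**Lemma 4.1.** $R_k$ is spanned by products of $k$ scalars of the form $\langle c|X^n\psi_a$.

*Proof.* By Lemma 3.1, $R_k$ is spanned by the scalars $\text{Ш}^{\otimes k}X^\alpha\psi$ with $\psi$ Gaussian. The data $\tau$ and $b$ of $\psi$ lie over $K$. Rational circuits remove $\operatorname{Re}\tau$, diagonalise $\operatorname{Im}\tau$, and remove $b\in K^k=\Lambda_\tau$. Now apply Lemmas 3.1 and 3.2. ∎

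**Lemma 4.2.** Suppose $\xi\in\mathcal O^r$ satisfies finitely many polynomial equations over $\mathbb F$, whose Jacobian at $\mathrm{ev}(\xi)$ has rank $r$. Then $\xi\in\mathbb F^r$.

*Proof.* The point $\xi^\circ=\mathrm{ev}(\xi)$ is an isolated solution, so it lies in $\mathbb F^r$. Let $I$ be the ideal generated by the entries of $\xi-\xi^\circ$. It is contained in the maximal ideal of $\mathcal O$. Taylor's formula and a left inverse of the Jacobian give $I=I^2$. By Nakayama's lemma, $I=0$. ∎

### 4.2 Theta relations

For $\alpha=(a,b)\in\{0,1\}^2$, let $c_\alpha$ be the comb equal to $e(bu/2)$ on $a/2+\mathbb Z$ and zero elsewhere. For $z=s+it\in K$, the function $v_z$ is denoted by the Gaussian diagram $e^{\pi t^2}Z_sT_tv$. Define
$$\vartheta_\alpha^{(n)}(z)=(2\pi i)^n\langle c_\alpha|X^nv_z\in R.$$
These evaluate to the derivatives of the four Jacobi theta functions at $\tau=i$.

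Suppose a classical identity is proved by moving a rational circuit from a Gaussian onto a comb. By Lemmas 3.1(ii) and 3.2, that identity and all its derivatives hold in $R$ at points of $K$. Using $M_{-1}$, $Z_s$, $T_s$ and $\mathcal F$ in this way, we find that $\vartheta_{11}$ is odd, that the other three are even, and that
$$\vartheta_{00}(z+\tfrac12)=\vartheta_{01}(z),\qquad\vartheta_{01}(z+\tfrac12)=\vartheta_{00}(z),\qquad\vartheta_{10}(z+\tfrac12)=\vartheta_{11}(z),$$
$$\vartheta_{10}(0)=e^{-\pi/4}\vartheta_{00}(i/2),\qquad\vartheta_{00}(z)=e^{-\pi z^2}\vartheta_{00}(iz).$$
In particular,
$$\vartheta_{01}(0)=\vartheta_{10}(0),\qquad\vartheta''_{00}(0)=-\pi\vartheta.\tag{4.2}$$
Put $\Theta(z)=(\vartheta_\alpha(z)/\vartheta)_\alpha\in\mathcal O^4$. In the same way, for $\lambda=m'+im\in2\mathbb Z[i]$,
$$\Theta(z+\lambda)=\kappa_\lambda(z)\Theta(z),\qquad\kappa_\lambda(z)=e(-\tfrac i2m^2-mz).\tag{4.3}$$

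**Lemma 4.3.** The following identities, and all their derivatives, hold in $\mathcal O$ for $z,w\in K$:
$$\sqrt2\,\Theta_{00}^2=\Theta_{01}^2+\Theta_{10}^2,\qquad\sqrt2\,\Theta_{01}^2=\Theta_{00}^2+\Theta_{11}^2,\tag{4.4}$$
$$\Theta_\alpha(z+w)\Theta_\beta(z-w)=B_{\alpha\beta}(\Theta(z),\Theta(w)),\tag{4.5}$$
$$\Theta(2z)=\Delta(\Theta(z)).\tag{4.6}$$
Here the $B_{\alpha\beta}$ are biquadratic forms over $\mathbb F$, and $\Delta$ is a homogeneous quartic map over $\mathbb F$.

*Proof.* We follow Riemann's argument [17, §I.5]. Let $\Xi$ be the symmetric orthogonal matrix with rows $\frac12(1,1,1,1)$, $\frac12(1,1,-1,-1)$, $\frac12(1,-1,1,-1)$ and $\frac12(1,-1,-1,1)$. Since $v_z\circ\Xi=v_{\Xi z}$, we have $\langle c|v_{\Xi z}=\langle c\circ\Xi|v_z$.

The comb $\sum_\alpha c_\alpha^{\otimes4}$ is twice the indicator of $\Xi\mathbb Z^4$. Apply it to $v_{(z,z,0,0)}$ and use (4.2). This gives
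$$\vartheta_{00}(z)^2\vartheta^2=\big(\vartheta_{01}(z)^2+\vartheta_{10}(z)^2\big)\vartheta_{01}(0)^2.$$
At $z=0$ we obtain $2\Theta_{01}(0)^4=1$. By Lemma 4.2, $\Theta_{01}(0)=\Theta_{10}(0)=2^{-1/4}$. This proves the first equation of (4.4), and translation by $\frac12$ proves the second.

Let $\mathsf D\subset\mathbb Z^4$ be the lattice of vectors with even sum, and let $\mathsf D^*$ be its dual. Both are preserved by $\Xi$. Consider the $64$ combs $c_\alpha\otimes c_\beta\otimes c_\gamma\otimes c_\eta$ with $\alpha+\beta+\gamma+\eta\equiv0\pmod 2$. They are independent functions on $\frac12\mathsf D/2\mathsf D^*$, which has $64$ elements. So their span is preserved by $\Xi$.

Given $\alpha$ and $\beta$, we can choose such $\gamma$ and $\eta$ both different from $(1,1)$. Since $\Xi(z,z,w,w)=(z+w,z-w,0,0)$, the product
$$\vartheta_\alpha(z+w)\vartheta_\beta(z-w)\vartheta_\gamma(0)\vartheta_\eta(0)$$
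is biquadratic in the values at $z$ and at $w$. Dividing by $\vartheta^4$ and by $\Theta_\gamma(0)\Theta_\eta(0)\in\mathbb F^\times$ gives (4.5). Taking $w=z$ and $\beta=(0,0)$ gives (4.6). ∎

### 4.3 The field of scalars

Let $\Theta^\circ$ be the entire function extending $\mathrm{ev}\circ\Theta$. It embeds $\mathbb C/2\mathbb Z[i]$ in projective $3$-space as the smooth intersection of the quadrics (4.4) [17, §§I.4–I.5]. Hence the kernel $\mathcal T_z$ of the Jacobian of (4.4) at $\Theta^\circ(z)$ has basis $\Theta^{\circ\prime}(z),\Theta^\circ(z)$.

**Lemma 4.4.** For $z\in K$, we have $\Theta(z)\in\mathbb F^4$, and $\Theta^{(n)}(z)\in\mathbb L^4$ for all $n$.

*Proof.* Choose $j<l$ with $\lambda=(2^l-2^j)z\in2\mathbb Z[i]$, and put $\kappa=\kappa_\lambda(2^jz)$. Write $d\Delta^l$ for the derivative at $\Theta^\circ(z)$ of the $l$-th iterate of $\Delta$. For $n\geq0$ consider the equation
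$$2^{-nl}\,d\Delta^l(\xi)=2^{-nj}\kappa\,d\Delta^j(\xi),\qquad\xi=a\,\Theta^{\circ\prime}(z)+b\,\Theta^\circ(z)\in\mathcal T_z.\tag{4.7}$$
By (4.6) and homogeneity, $d\Delta^l(\xi)=2^la\,\Theta^{\circ\prime}(2^lz)+4^lb\,\Theta^\circ(2^lz)$. By (4.3), $\Theta^{\circ\prime}(2^lz)$ equals $\kappa\Theta^{\circ\prime}(2^jz)$ plus a multiple of $\Theta^\circ(2^jz)$. Comparing coefficients in (4.7) gives:

- $a=0$, unless $n=1$;
- if $a=0$, then $b=0$, unless $n=2$.

The vector $\Theta(z)$ satisfies (4.4) and the equation $\Delta^l=\kappa\Delta^j$. The case $n=0$ shows that the Jacobian of this system is injective. By Lemma 4.2, $\Theta(z)\in\mathbb F^4$.

Now let $n\geq1$, and assume the claim for lower derivatives at all points of $K$. Let $\rho:\mathcal O\to\mathbb F$ be any $\mathbb F$-linear map vanishing on $\mathbb L$, and put $\xi(z)=\rho(\Theta^{(n)}(z))$. It suffices to show that $\xi(z)=0$.

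Differentiate (4.3), (4.4) and (4.6) $n$ times and apply $\rho$. The terms without an $n$-th derivative vanish, leaving
$$\xi(z+\lambda)=\kappa_\lambda(z)\xi(z),\qquad\xi(z)\in\mathcal T_z,\qquad2^n\xi(2z)=d\Delta(\xi(z)).$$
So $\xi(z)$ solves (4.7). This settles $n\geq3$.

For $n=1,2$ we first check that $\xi(0)=0$. For $n=1$ this follows from parity and **[J]**, which gives $\Theta'_{11}(0)=-\pi\vartheta^2/\sqrt2$. For $n=2$, the vector $\xi(0)$ is a multiple of $\Theta(0)$, and its $00$ entry vanishes by (4.2).

Differentiate (4.5) $n$ times in $w$ at $w=0$, and apply $\rho$. Since $\xi(0)=0$,
$$\xi_\alpha(z)\Theta_\beta(z)+(-1)^n\Theta_\alpha(z)\xi_\beta(z)=0\quad\text{for all }\alpha,\beta.$$
For $n=2$ this forces $\xi(z)=0$. For $n=1$ it forces $a=0$, and then $b=0$ by (4.7). ∎

**Proposition 4.5.** The image of $R_1$ in $\mathcal O$ lies in $\vartheta\mathbb L$. Hence $\mathcal O=\mathbb F(\vartheta)$, and every element of $\mathfrak p$ is annihilated by an element of $R\setminus\mathfrak p$.

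*Proof.* By finite Fourier expansion, each one-wire effect $\langle c|$ is a combination of effects $\text{Ш}Z_tT_s$. So $\langle c|X^nv$ is a combination of scalars $\vartheta_{00}^{(n')}(z)$ with $n'\leq n$. By Lemma 4.4 it lies in $\vartheta\mathbb L$, and in $\vartheta\mathbb F$ when $n=0$.

Put $\vartheta_a=\text{Ш}\psi_a$, which has positive value. By (4.1) and Lemma 3.2, $(\vartheta_a/\vartheta)^4\in\mathbb F^\times$. Lemma 4.2 gives $\vartheta_a\in\vartheta\mathbb F^\times$. For $s=\langle c|X^n\psi_a$, the same use of (4.1) gives $s\vartheta_a^3\in\vartheta^4\mathbb L$. Thus $s\in\vartheta\mathbb L$.

By Lemma 4.1 these scalars generate $R$. So $\mathcal O$ is the field $\mathbb F(\vartheta)$, and its maximal ideal $\mathfrak p\mathcal O$ is zero. ∎

## 5 Positivity

Passing to $\mathcal O$ inverts every scalar with non-zero value. This section shows that the scalars named in **[P]** are enough.

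The conjugate of each basic rule, and of **[J]**, is derivable by Lemmas 3.1(ii) and 3.2. So conjugation acts on $R$, and $R=R_{\rm re}\oplus iR_{\rm re}$, where $R_{\rm re}$ is the fixed subring. The form $f^\dagger g$ is Hermitian. On comb-free states it equals the $L^2$ inner product.

Let $\mathcal P\subset R_{\rm re}$ be the set of scalars $f^\dagger f$. It contains the squares of $R_{\rm re}$ and is closed under products. It is also closed under sums. To see this, pad $f$ and $g$ with normalised vacua until they have the same type, and form $f\otimes h_0+g\otimes h_1$ with $h_0,h_1$ orthonormal Fock states.

**Definition 5.1.** A **positive model** is a homomorphism $\mu$ from $R_{\rm re}$ to a real closed field $\mathbf R$, such that $\mu(\mathcal P)\geq0$ and $\mu(\vartheta)\neq0$. We extend it to $\mu:R\to\mathbf R[i]$.

An element of $\mathbf R[i]$ is *finite* if its modulus is bounded by an integer. It then has a standard part in $\mathbb C$. The standard part map $\mathrm{st}$ is a ring homomorphism on finite elements. The composite $\mathrm{st}\circ\mu$ is the inclusion on $\mathbb F$, because the real closed field $\mathbb F\cap\mathbb R$ has only one ordering.

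**Proposition 5.2.** A positive model takes finite values, and $\mathrm{st}\circ\mu=(\pm1)^k\mathrm{ev}$ on $R_k$ for a fixed choice of sign. Consequently $\ker\mu\subset\mathfrak p$.

*Proof.* Let $f$ be the state (2.1). Then $f^\dagger=\text{Ш}E$, where $E$ is a Gaussian diagram denoting
$$Eh(u)=\int e^{-\pi u^2-\pi(x-u)^2}h(x)\,dx.$$
Write $\psi_{a,z}=e(zx)\psi_a$. For rational $a\in(1,2)$, put $\beta=(2-a)^{-1}>1$. Completing the square gives
$$\psi_{a,z}=Eh_{a,z},\qquad h_{a,z}=\beta^{1/2}e^{\pi\beta z^2}\psi_{\beta-1,\beta z}.$$
Rational squeezing moves any positive rational $a$ into $(1,2)$. So, by Lemma 4.1, $R_1$ is spanned by the scalars $\text{Ш}X^n\psi_{a,z}$ with $1<a<2$ and $z\in K$. Differentiating the last display in $z$ shows that every element of $R_1$ is $f^\dagger h$ for a comb-free state $h$.

Put $\nu=\mu(f^\dagger f)^{1/2}$. The Cauchy–Schwarz inequality gives $|\mu(f^\dagger h)|\leq\nu\|h\|$. Since $\vartheta\in R_1$ and $\mu(\vartheta)\neq0$, we have $\nu>0$. The functional $h\mapsto\mathrm{st}(\mu(f^\dagger h)/\nu)$ is bounded and $\mathbb F$-linear on a dense subset of $L^2(\mathbb R)$. It therefore equals $h\mapsto\int\phi h$ for some $\phi\in L^2(\mathbb R)$.

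Fix $a$, and consider the entire function $g(z)=\int\phi\,h_{a,z}$. By **[C.1]** it satisfies
$$g(z+1)=g(z),\qquad g(z+ia)=e(-\tfrac{ia}2-z)\,g(z)$$
on $K$, hence everywhere. Comparing Fourier coefficients, $g(z)=t\sum_n\psi_{a,z}(n)=t\int[\![f]\!]h_{a,z}$ for some $t\in\mathbb C$. The $h_{a,z}$ span a dense subspace, so $\phi=t[\![f]\!]$. By Lemma 4.1,
$$\mathrm{st}\big(\mu(s)/\nu^k\big)=t^k\,\mathrm{ev}(s)\qquad(s\in R_k).\tag{5.1}$$

Taking $s=f^\dagger f\in R_2$ shows that $t\neq0$. By **[J]**, $\vartheta^3$ lies in both $R_1$ and $R_3$. Dividing the two resulting instances of (5.1) shows that $\nu$ is finite and that $t\,\mathrm{st}(\nu)=\pm1$. This proves the first assertion.

By Proposition 4.5, $\mathrm{ev}(R_1)\subset\theta\,\mathbb F(\theta^2)$. So $\mathrm{st}\circ\mu$ is either $\mathrm{ev}$, or $\mathrm{ev}$ followed by the automorphism $\theta\mapsto-\theta$ of $\mathbb F(\theta)$. In both cases its kernel is $\mathfrak p$. ∎

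**Corollary 5.3.** Every $s\in R\setminus\mathfrak p$ divides a scalar of the form $\vartheta^{2N}+f^\dagger f$.

*Proof.* We use the formal Positivstellensatz [6, Proposition 4.4.1]. Let $\mathcal P$ be a subset of a commutative ring which contains the squares and is closed under sums and products. Suppose no homomorphism to a real closed field is non-negative on $\mathcal P$, non-zero at $b$, and zero at $c$. Then $b^{2N}+p$ is a multiple of $c$, for some $N\geq0$ and $p\in\mathcal P$.

By Proposition 5.2, this applies to $R_{\rm re}$ with $b=\vartheta$ and $c=\overline ss$. ∎

## 6 Completeness and decidability

**Theorem 6.1.** The rational calculus is complete: $[\![D]\!]=[\![D']\!]$ if and only if $D=D'$ is derivable. Moreover, equality of interpretations of rational diagrams is decidable.

*Proof.* Suppose $[\![D]\!]=[\![D']\!]$. By Propositions 3.4 and 3.6, $D-D'=\sum s_\nu D_\nu$ with every $s_\nu\in\mathfrak p$. By Proposition 4.5, some $s\notin\mathfrak p$ annihilates all the $s_\nu$. By Corollary 5.3, so does some $\vartheta^{2N}+f^\dagger f$. Rule **[P]** now gives $D=D'$.

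For decidability, represent an element of $\mathbb F$ by a polynomial over $\mathbb Q(\pi,e^\pi)$ and a rational disc isolating one root. Since $\pi$ and $e^\pi$ are algebraically independent, this makes $\mathbb F$ a computable field. Instances of the rules can then be recognised, so the true equations can be enumerated. Symbols are Gaussian sums with computable tails. Any false equation is therefore refuted by a sufficiently accurate evaluation of the two symbols at some rational point. Run the two procedures in parallel. ∎

**Proposition 6.2.**

(i) The rational calculus without **[J]** is incomplete.

(ii) The rational calculus without **[P]** is incomplete.

(iii) Completeness of the rational calculus implies that $\theta$ is transcendental over $\mathbb Q(\pi,e^\pi)$.

*Proof.* For (i), interpret $\text{Ш}$ as twice the Dirac comb. Every rule except **[J]** remains sound.

For the other parts we modify the values of closed diagrams. Consider the spaces spanned by products of polynomials and Gaussians over $K$, in $k$ variables. Let $\mathcal N$ be a family of linear operators on these spaces which commutes with circuits, respects tensor products, and is the identity for $k=0$. For a comb-free state $h$, assign to $\text{Ш}^{\otimes k}h$ the value
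$$\sum_{u\in\mathbb Z^k}(\mathcal N[\![h]\!])(u).$$
This assignment is multiplicative. It respects **[G]** and **[H.1]**–**[H.3]** in any context, since these rules do not change $[\![h]\!]$. It respects **[C.1]**–**[C.3]**, since $\mathcal N$ commutes with circuits.

For (ii), let $\mathcal N$ multiply the terms with matrix $\tau$ by $(-1)^d$, where $d$ is the $3$-adic valuation of $\det\operatorname{Im}\tau$. A gate multiplies this determinant by a norm from $K$, and such norms have even $3$-adic valuation. Rule **[J]** is unaffected. We obtain a homomorphism $R\to\mathbb C$ which preserves the value of $\vartheta$ and negates that of $\text{Ш}\psi_3$. The proof of Proposition 4.5 gives a true equation $\text{Ш}\psi_3=\kappa\vartheta$ with $\kappa\in\mathbb F^\times$. It cannot hold in $R$.

For (iii), grade the polynomial multiples of each Gaussian $\psi$ by the number of creation operators of $\psi$ applied to it. Circuits preserve this grading. Let $\mathcal N$ act on degree $n$ in $k$ variables by $t^{k+2n}$. Both sides of **[J]** are multiplied by $t^3$. We obtain a homomorphism $R\to\mathbb C[t]$ which sends $\vartheta$ to $t\theta$ and equals $\mathrm{ev}$ at $t=1$.

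If $\theta$ belonged to $\mathbb F$, completeness would derive $\vartheta=\theta$. Collecting the uses of **[P]** would give $s(\vartheta-\theta)=0$ in $R$, with $\mathrm{ev}(s)\neq0$. Both factors have non-zero image in $\mathbb C[t]$, a contradiction. ∎

## 7 Conclusion and future work

### 7.1 Conclusion

The vacuum and the comb each obey elementary rules, and no basic rule mentions both. Their combination nevertheless produces theta functions of every genus. Theorem 3.7 shows that any equation missing from the basic rules reduces to equations between closed diagrams. Theorem 6.1 shows that, for rational parameters, these follow from one equation of Jacobi and positivity of the dagger. The dagger has a precise role: the equations alone admit twisted models, and positivity removes them.

### 7.2 Future work

The calculus treats sums as primitive and packages the Gaussian fragment as one rule. A sum-free presentation with local Gaussian rules, in the style of [7, 22], is not given here. The cubic phase gate and the Fock spider of [22] also lie outside our fragment.

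We have considered maps between tensor powers of Schwartz space, together with their daggers and transposes. It remains to extend completeness to all the types of dagger linear logic, including the exponential modalities of [23].
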